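\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\underline u}
\newcommand{\uz}{\underline z}
\newcommand{\uU}{\underline U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\sgn}{sgn}

\title[Short proofs for the Majda and ZND models]
{Majda and ZND models for detonation: short proofs of stability and of singularity formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Blochas and Wheeler on inviscid detonations. For the Majda model with small heat release, exponential orbital stability follows, together with existence and uniqueness, from an explicit formula for the reactant and one scalar transport estimate. For the ZND model, and for general strictly hyperbolic systems, gradient blowup behind the shock follows from a bound on one total-variation quantity, which forces two characteristics to cross.
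\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper concerns traveling waves with one shock for hyperbolic balance laws
\[
u_t+f(u)_x=g(u),
\]
and the question of whether a small smooth perturbation decays or creates a second singularity. Decay is known for several classes of such waves \cite{DR,YZ,FR}. When $g\equiv0$, genuine nonlinearity typically produces new singularities \cite{La,J,Liu}.

Blochas and Wheeler \cite{BW} showed that both behaviors occur in detonation theory. Waves of the Majda model with small heat release are stable in an exponentially weighted $H^2$ norm, whereas small perturbations placed far behind a ZND detonation can blow up. Their stability proof balances twelve weighted energies against traces at the shock. Their blowup proof extends John's system of coupled estimates \cite{J} to variable coefficients and ends with a Riccati equation.

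Our purpose is to reprove both theorems, with no loss of generality, by shorter arguments. No result of \cite{BW} is used.

\subsection{ZND and inviscid Majda models}\label{s:models}

The inviscid version of Majda's model \cite{M} is
\begin{equation}\label{eq:majda}
u_t+f(u)_x=kq\,\phi(u)z,\qquad z_t=-k\,\phi(u)z.
\end{equation}
Here $f:\R\to\R$ is smooth, $k>0$ is the reaction rate, $q\in\R$ is the heat release, and $\phi$ is the indicator function of $(u_i,\infty)$ for an ignition level $u_i>0$. We fix $u_0>u_i$ such that the jump from $u_0$ to $0$ is a right-going Lax shock:
\begin{equation}\label{eq:lax}
\sigma:=\frac{f(u_0)-f(0)}{u_0}>0,\qquad f'(0)<\sigma<f'(u_0).
\end{equation}
These are the standing assumptions of the stability analysis in \cite{BW}. For small $|q|$ there is a detonation profile $(\uu,\uz)$ of speed $\sigma$, equal to $(0,1)$ for $x>0$, with $\uu(0^-)=u_0$. We recall it in Section~\ref{s:wave}.

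In Lagrangian coordinates, the ZND model for $U=(v,u,E)$ and $z$ is
\begin{equation}\label{eq:znd}
U_t+\cF(U)_x=(0,0,kq\,\phi(\Theta)z),\qquad z_t=-k\,\phi(\Theta)z,
\end{equation}
where $\cF(U)=(-u,p,pu)$. The pressure $p$ and temperature $\Theta$ are smooth functions of $v$ and $e=E-u^2/2$, and $\phi$ now switches on at a temperature $\Theta_i$. As in \cite{BW}, we consider detonations $(\uU,\uz)$ of speed $\sigma>0$, with a shock at $x=0$, such that $\inf_{x<0}\Theta(\uU)>\Theta_i$. At the burned state $U_-=\uU(-\infty)$ we assume that gas dynamics is strictly hyperbolic with genuinely nonlinear acoustic fields, as it is for an ideal gas.

\subsection{Local existence theory}\label{s:local}

For \eqref{eq:majda} we need no local theory, since the solution is constructed directly. A \emph{single-shock solution} on $[0,T]$ is a bounded weak solution $(u,z)$ together with a curve $\psi\in C^1$, $\psi(0)=0$, such that $u$ is Lipschitz on each side of $x=\psi(t)$ and
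\begin{equation}\label{eq:sides}
\inf_{x<\psi(t)}u>u_i>\sup_{x>\psi(t)}u .
\end{equation}

For the blowup theorem we use the following classical facts about smooth solutions; see \cite[Chapter~2]{Maj84}, \cite[Chapter~16]{Tay} or \cite{LY}. Let $B\subset\R^n$ be an open ball centered at $0$. Let $A$ be smooth and strictly hyperbolic near $\overline B$, with eigenvalues bounded by $\Lambda$. Let $h$ and $U_0$ belong to $H^s(\R)$ for all $s$, with $U_0$ valued in $B$. Then
\begin{equation}\label{eq:cauchy}
U_t+A(U)U_x=h(x),\qquad U(0,\cdot)=U_0,
\end{equation}
has a unique maximal solution valued in $B$ and smooth in $t\in[0,T_*)$ with values in every $H^s$. If $T_*<\infty$ and $U$ stays in a compact subset of $B$, then $U_x$ is unbounded. Two such solutions that agree initially outside $[a,a']$ agree at time $t$ outside $[a-\Lambda t,a'+\Lambda t]$.

\subsection{Main results}\label{s:main}

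Write $\R^*=\R\setminus\{0\}$, and define the norm of $H^2_\eps(\R^*)$ by
\[
\|w\|^2=\sum_{j=0}^2\int_{\R^*}|\partial_x^jw|^2e^{\eps|x|}\,dx .
\]

\begin{theorem}\label{thm:stab}
Assume \eqref{eq:lax} and let $0<\eps\le k/\sigma$. There are $q_0,\delta_0,\vartheta,C>0$ with the following property. Let $|q|\le q_0$, and let $v_0,\zeta_0\in H^2_\eps(\R^*)$ vanish near $0$ and satisfy $\delta:=\|v_0\|+\|\zeta_0\|\le\delta_0$. Then \eqref{eq:majda} has a global single-shock solution with data $(\uu+v_0,\uz+\zeta_0)$. It is unique on every interval $[0,T]$, and for all $t\ge0$,
\begin{equation}\label{eq:decay}
\|u(t,\cdot+\psi(t))-\uu\|+\|z(t,\cdot+\psi(t))-\uz\|+|\psi'(t)-\sigma|\le C\delta e^{-\vartheta t}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.3]{BW}, which also requires $H^{5/2}$ data and is phrased for the local solution of Majda--M\'etivier theory \cite{Maj83,Met}. Indeed, that solution is piecewise Lipschitz, so it agrees with ours. It continues as long as the perturbation stays small in $W^{1,\infty}(\R^*)$, which \eqref{eq:decay} guarantees.

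For the second theorem, let $A$ be a smooth matrix function and let $\uU$ be a stationary solution, possibly with a shock at $x=0$, of
\begin{equation}\label{eq:general}
U_t+A(U)U_x=H(x).
\end{equation}
We assume that $\uU$ is smooth for $x<0$ and that
\begin{equation}\label{eq:tail}
|\partial_x^j(\uU-U_-)(x)|\le c_j|x|^{-1-j},\qquad x\le-1,\quad j=0,1,2,\dots
\end{equation}

\begin{theorem}\label{thm:blowup}
Suppose that $A(U_-)$ has distinct real eigenvalues and that the $i$-th field is genuinely nonlinear at $U_-$. Let $r$ be the $i$-th right eigenvector of $A(U_-)$, normalized by $\nabla\lambda_i(U_-)\cdot r=1$. Let $\varphi$ be smooth, with support $[-\frac12,\frac12]$ and $\varphi(0)=1$. There are $K,C>0$ such that, for all small $\theta>0$, the perturbation
\[
\hat U(0,x)=\theta\,\varphi(x+K/\theta)\,r
\]
has the following properties.
\begin{enumerate}
\item Its support is an interval of width one in $(-\infty,0)$, at distance $K/\theta-\frac12$ from the origin.
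\item Its $C^2$ norm is at most $C\theta$.
\item It generates a solution $U=\uU+\hat U$ of \eqref{eq:general} on $[0,T_*)$, for some $T_*\le1/\theta$. The function $\hat U$ is smooth, supported in $x\le-K/(2\theta)$ and bounded by $C\theta$, and
\[
\lim_{t\to T_*^-}\|\partial_x\hat U(t,\cdot)\|_{L^\infty}=\infty .
\]
\end{enumerate}
\end{theorem}

The case $H=0$ with exponentially decaying $\uU$ is \cite[Theorem~1.4]{BW}. Allowing a source $H$ makes \cite[Corollary~1.5]{BW} an immediate consequence.

\begin{corollary}\label{cor:znd}
Let $(\uU,\uz)$ be a ZND detonation as in Section~\ref{s:models} that satisfies \eqref{eq:tail}. Then conclusions \textup{(1)--(3)} hold for \eqref{eq:znd} in the frame of the wave, with $z\equiv\uz$ and with $\partial_x\hat U(0,\cdot)$ directed along the outgoing acoustic eigenvector at $U_-$.
\end{corollary}

\subsection{Discussion and open problems}\label{s:disc}

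The proof of Theorem~\ref{thm:stab} rests on two observations. First, the shock curve determines the reactant explicitly. This removes the only characteristic that leaves the shock, so all boundary terms in the energy estimate have a good sign and can be dropped. Second, the shock speed and the reactant enter the source of the remaining scalar equation with a factor $\cO(q)$. A single iteration then gives existence and decay at once.

The weighted space is that of \cite{BW}, and the use of weights to turn convection into decay goes back to Sattinger \cite{Sat}. Levy \cite{Le} organized his study of Riemann data for \eqref{eq:majda} around the shock curve. Duch\^ene and Rodrigues \cite{DR} treat scalar shocks by solving separately on the two sides. Bounding iterates in a high norm and proving convergence in a low one is standard \cite{Maj84}. B\"arlin \cite{B26} has recently simplified damping estimates for balance laws, but under an assumption of damped end states that fails for \eqref{eq:majda}.

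The proofs of blowup in \cite{J,H,B23,BW,Zh} control the wave components pointwise, along with several auxiliary quantities, in order to reach a Riccati inequality. We use $L^1$ bounds only. They show that $U$ is nearly constant along $i$-characteristics, and the textbook argument for Burgers' equation \cite{La} then applies. Those bounds, collected in Lemma~\ref{lem:glimm}, are not new. Parts (a) and (c) are the continuous form of Glimm's interaction estimate \cite{Gl}, due to Schatzman \cite{Sch} and Zhou \cite{Zho}, and Dai \cite{Dai} has applied them to lifespan questions. Part (b) is the flux estimate of John and H\"ormander \cite{J,H}. We include the short proof.

We do not revisit the supplementary results of \cite{BW} on damping for large $q$ and on instability. Our arguments also leave two of its questions untouched: nonlinear stability in \eqref{eq:majda} for large $q$, where spectral stability is studied in \cite{JY,JYZ}, and blowup for ZND data that are small in a weighted norm.

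\section{Stability for Majda's model}\label{s:majda}

In this section $C$ depends only on $f,k,u_0,u_i,\eps$, and $x$-derivatives are taken separately on $\R_-$ and $\R_+$. We set
\[
\mu=\tfrac12\min\{\sigma,\ \sigma-f'(0),\ f'(u_0)-\sigma\},\qquad \vartheta=\eps\mu/8,
\]
so that $\vartheta\le\eps\sigma/16\le k/16$. We use freely the Sobolev inequality $e^{\eps|x|/2}(|w|+|w_x|)\le C\|w\|$.

\subsection{The wave}\label{s:wave}

By \eqref{eq:lax}, the map $u\mapsto(f(u)-f(0)-\sigma u)/\sigma$ has a smooth local inverse $\Phi$ with $\Phi(0)=u_0$. For small $|q|$ and $x<0$ the profile is
\[
\uz(x)=e^{kx/\sigma},\qquad \uu(x)=\Phi\big(q(e^{kx/\sigma}-1)\big).
\]
It satisfies $(f'(\uu)-\sigma)\uu'=kq\uz$ there, and
\begin{equation}\label{eq:profile}
|\uu-u_0|\le C|q|,\qquad |\uu'|+|\uu''|+|\uu'''|\le C|q|e^{-k|x|/\sigma}\qquad(x<0).
\end{equation}

\subsection{Perturbations}

Let $v$ be bounded and Lipschitz on $[0,T]\times\R_\pm$. We think of $v$ as $u(t,x+\psi(t))-\uu(x)$ and express everything else in terms of it. With $S(a,a')=\int_0^1f'(sa+(1-s)a')\,ds$, the Rankine--Hugoniot condition reads
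\begin{equation}\label{eq:rh}
\alpha(t)=S\big(u_0+v(t,0^-),v(t,0^+)\big)-\sigma,\qquad \psi(t)=\sigma t+\int_0^t\alpha .
\end{equation}
Under \eqref{eq:sides}, the point $y$ burns exactly while it lies behind the shock. Its burning time is the Lebesgue measure
\[
m(t,y)=\big|\{s\in[0,t]:y<\psi(s)\}\big| .
\]
Integrating the second equation of \eqref{eq:majda}, we find that $\zeta(t,x)=z(t,x+\psi(t))-\uz(x)$ is
\begin{equation}\label{eq:zeta}
\zeta(t,x)=(\uz+\zeta_0)(y)\,e^{-km(t,y)}-\uz(x),\qquad y=x+\psi(t).
\end{equation}
Subtracting the profile equation from the first equation of \eqref{eq:majda} gives
\begin{equation}\label{eq:v}
v_t+b[v]\,v_x=F[v]\quad(x\ne0),\qquad v(0,\cdot)=v_0,
\end{equation}
where
\[
b[v]=f'(\uu+v)-\sigma-\alpha,\qquad
F[v]=\big(\alpha+f'(\uu)-f'(\uu+v)\big)\uu'+kq\,\zeta\,\mathbf 1_{x<0}.
\]
Thus single-shock solutions correspond exactly to solutions of \eqref{eq:v} for which \eqref{eq:sides} holds, with $\alpha,\psi,\zeta$ defined by \eqref{eq:rh} and \eqref{eq:zeta}.

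\subsection{The reactant}

\begin{lemma}\label{lem:zeta}
Let $\alpha$ be Lipschitz on $[0,\infty)$, with $\alpha(0)=0$ and $|\alpha|+|\alpha'|\le\rho e^{-\vartheta t}$, where $\rho\le\min\{\vartheta,\sigma/2\}$. Then $\zeta$ is continuous and
\[
\|\zeta(t)\|\le C(\rho+\|\zeta_0\|)e^{-\vartheta t}.
\]
\end{lemma}

\begin{proof}
Extend $\alpha$ by $0$ to $t<0$. It remains Lipschitz, and $\int|\alpha|\le1$. Hence $\psi'\ge\sigma/2$ and $|\psi(t)-\sigma t|\le1$ on $\R$. Put $\tau=\psi^{-1}(y)$. Then
\[
m=t\quad(y\le0),\qquad m=t-\tau\quad(0\le y\le\psi(t)),\qquad m=0\quad(y\ge\psi(t)).
\]
In particular $\zeta$ is continuous. We split it as $\zeta^a+\zeta^b$, with
\[
\zeta^a=\uz(y)e^{-km}-\uz(x),\qquad \zeta^b=\zeta_0(y)e^{-km}.
\]

The term $\zeta^a$ vanishes for $x>0$. For $x<0$ we have $\uz(y)e^{-km}=e^{-k(t-\tau)}$, because $\tau=y/\sigma$ when $y<0$. Since $|x|=\sigma(t-\tau)+\int_\tau^t\alpha$, this gives $\zeta^a=\uz(x)(e^g-1)$, where
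\[
g=\frac k\sigma\int_\tau^t\alpha,\qquad
g_x=-\frac k\sigma\,\frac{\alpha(\tau)}{\sigma+\alpha(\tau)},\qquad
g_{xx}=-\frac{k\,\alpha'(\tau)}{(\sigma+\alpha(\tau))^3}.
\]
These three functions are bounded by $C$ and also by $C\rho e^{-\vartheta\tau}$. As $t-\tau\le(|x|+1)/\sigma$,
\[
|\partial_x^j\zeta^a|\le C\rho\,e^{-\vartheta t}e^{-(k-\vartheta)|x|/\sigma},\qquad j=0,1,2 .
\]
Since $2(k-\vartheta)/\sigma>\eps$, we get $\|\zeta^a(t)\|\le C\rho e^{-\vartheta t}$.

For $\zeta^b$, note that $m_y$ and $m_{yy}$ are bounded by $C$ on each of the three intervals above. The corner of $m$ at $y=0$ is harmless because $\zeta_0$ vanishes near $0$, and the other corner is at $x=0$. Therefore
\[
\|\zeta^b(t)\|^2\le C\sum_{j=0}^2\int|\zeta_0^{(j)}(y)|^2\,e^{\eps|y-\psi(t)|-2km}\,dy .
\]
On all three intervals $|y|=|y-\psi(t-m)|+\psi(t-m)$, so
\[
|y-\psi(t)|\le|y|+\psi(t)-2\psi(t-m)\le|y|-\sigma t+2\sigma m+3 .
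\]
Using $\eps\sigma\le k$, we obtain $\|\zeta^b(t)\|^2\le Ce^{-\eps\sigma t}\|\zeta_0\|^2\le Ce^{-2\vartheta t}\|\zeta_0\|^2$.
\end{proof}

\subsection{The energy estimate}

\begin{lemma}\label{lem:transport}
There is $\eta>0$ with the following property. Let $b$ and $F$ be continuous on the closed quadrants $[0,\infty)\times\R_\pm$, with $b$ bounded and
\[
\sgn(x)\,b\le-\mu,\qquad \|b_x(t)\|_{H^1(\R^*)}\le\eta,\qquad \|F(t)\|\le Me^{-\vartheta t}.
\]
Then for $w_0\in H^2_\eps(\R^*)$ the problem $w_t+bw_x=F$, $w(0,\cdot)=w_0$, has a unique solution that is Lipschitz on each quadrant, and
\[
\|w(t)\|\le(\|w_0\|+M/\vartheta)e^{-\vartheta t}.
\]
\end{lemma}

\begin{proof}
The coefficient $b$ is Lipschitz in $x$. The backward characteristic $X$ through $(t,x)$ moves away from the origin, so it reaches time $0$, and necessarily
\begin{equation}\label{eq:duhamel}
w(t,x)=w_0(X(0))+\int_0^tF(s,X(s))\,ds .
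\end{equation}

Suppose first that $b,F,w_0$ are smooth in $x$ and that $F,w_0$ vanish for large $|x|$. Then \eqref{eq:duhamel} defines a solution with the same properties. For $j\le2$, the function $g=\partial_x^jw$ solves $g_t+bg_x=\partial_x^jF-G_j$, where
\[
G_0=0,\qquad G_1=b_xw_x,\qquad G_2=2b_xw_{xx}+b_{xx}w_x .
\]
By the Sobolev inequality, $\|e^{\eps|x|/2}G_j\|_{L^2}\le C\eta\|w\|$. Integration by parts gives
\[
-2\int_{\R^*}bgg_x\,e^{\eps|x|}
=(bg^2)(0^+)-(bg^2)(0^-)+\int_{\R^*}\big(b_x+\eps\sgn(x)b\big)g^2e^{\eps|x|},
\]
and both boundary contributions are nonpositive. Summing over $j$,
\[
\frac12\frac d{dt}\|w\|^2\le\Big(C\eta-\frac{\eps\mu}2\Big)\|w\|^2+\|w\|\,\|F\| .
\]
Choose $\eta$ so that $C\eta\le\eps\mu/4$. Then the bracket is at most $-2\vartheta$, and Gronwall's lemma gives the estimate.

In general, mollify $b,F,w_0$ in $x$ by averaging over points farther from the origin, and cut off $F,w_0$ at a large scale. This preserves the hypotheses on $b$ and multiplies the norms of $F,w_0$ by at most $1+o(1)$. The resulting solutions are uniformly Lipschitz, by the estimate and the equation. They converge locally uniformly to \eqref{eq:duhamel}, so the equation and the estimate pass to the limit.
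\end{proof}

\subsection{Nonlinear stability}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\cB$ be the set of functions $v$, Lipschitz on each quadrant, with $v(0,\cdot)=v_0$ and
\[
N(v):=\sup_{t\ge0}e^{\vartheta t}\|v(t)\|+\|e^{\vartheta t}v_t\|_{L^\infty}\le R .
\]
This set is closed under locally uniform convergence. For $v\in\cB$ we let $\cT v$ be the solution $w$ of
\begin{equation}\label{eq:iterate}
w_t+b[v]\,w_x=F[v],\qquad w(0,\cdot)=v_0 .
\end{equation}

\emph{Step 1: $\cT$ maps $\cB$ to itself.} Let $R$ and $|q|$ be small. By \eqref{eq:rh}, we have $\alpha(0)=0$ and $|\alpha|+|\alpha'|\le CRe^{-\vartheta t}$. Lemma~\ref{lem:zeta} then gives
\begin{equation}\label{eq:slaved}
|\alpha(t)|+\|\zeta(t)\|\le C(R+\delta)e^{-\vartheta t}.
\end{equation}
By \eqref{eq:lax} and \eqref{eq:profile}, the coefficient $b=b[v]$ satisfies $|b|\le C$, $\sgn(x)b\le-\mu$ and $\|b_x\|_{H^1}\le C(|q|+R)\le\eta$. Every term of $F[v]$ contains $\uu'$ or $q$, so \eqref{eq:profile} and \eqref{eq:slaved} yield
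\[
\|F[v](t)\|\le C|q|\big(|\alpha(t)|+\|v(t)\|+\|\zeta(t)\|\big)\le C|q|(R+\delta)e^{-\vartheta t}.
\]
Lemma~\ref{lem:transport} bounds $\|w(t)\|$, and \eqref{eq:iterate} then bounds $w_t$. Together they give
\[
N(\cT v)\le C_0(\delta+|q|R),
\]
with $C_0$ independent of $R,\delta,q$. Enlarge $C_0$ so that $N(e^{-\vartheta t}v_0)\le C_0\delta$. Take $R=2C_0\delta$, with $\delta_0$ and $q_0\le1/(2C_0)$ small enough for the above. Then $\cB$ is nonempty and $\cT\cB\subset\cB$.

\emph{Step 2: differences.} Let $v^1\in\cB$ and $w^1=\cT v^1$. Let $v^2,w^2$ be any bounded functions, Lipschitz on $[0,T]\times\R_\pm$, that satisfy \eqref{eq:iterate}. Put
\[
\Delta(t)=\sup_{[0,t]\times\R^*}|v^1-v^2| .
\]
Below, $C_T$ may also depend on $T$, $\|v^2\|_{L^\infty}$ and $\|w^2_x\|_{L^\infty}$. By \eqref{eq:rh}, the differences $\alpha^1-\alpha^2$, $b^1-b^2$ and $\psi^1-\psi^2$ are bounded on $[0,t]$ by $a:=C_T\Delta(t)$. The definition of $m$ gives
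\[
m^1(t,y+a)\le m^2(t,y)\le m^1(t,y-a).
\]
Both $m^1(t,\cdot)$ and $\uz+\zeta_0$ are Lipschitz. Hence \eqref{eq:zeta} shows that $\zeta^1-\zeta^2$, and therefore $F^1-F^2$, is bounded by $C_T\Delta(t)$. Now
\[
(\partial_t+b^1\partial_x)(w^1-w^2)=F^1-F^2-(b^1-b^2)w^2_x,
\]
and integration along the characteristics of $b^1$ gives
\begin{equation}\label{eq:volterra}
\sup_{[0,t]\times\R^*}|w^1-w^2|\le C_T\int_0^t\Delta(s)\,ds,\qquad t\le T .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:volterra}, successive iterates $\cT^n(e^{-\vartheta t}v_0)$ differ on $[0,T]\times\R^*$ by $\cO((C_TT)^n/n!)$. They converge to some $v\in\cB$, and $\cT v=v$ by \eqref{eq:volterra} again. Thus $v$ solves \eqref{eq:v}. Condition \eqref{eq:sides} holds because $0<u_i<u_0$ and $R,|q|$ are small, and $\psi$ is $C^1$ by \eqref{eq:rh}. Estimate \eqref{eq:decay} follows from $N(v)\le2C_0\delta$ and \eqref{eq:slaved}.

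Any other single-shock solution on $[0,T]$ provides a pair $w^2=v^2$ in Step~2. Then \eqref{eq:volterra} and Gronwall's lemma give $v^2=v$.
\end{proof}

\section{Singularity formation for ZND}\label{s:znd}

We prove Theorem~\ref{thm:blowup} and then Corollary~\ref{cor:znd}. In this section $C$ is independent of $\theta$, $K$ and $T$.

\subsection{Setup}

Translate so that $U_-=0$. Choose a ball $B$ about $0$ such that, near $\overline B$, the matrix $A$ has smooth eigenvalues $\lambda_j$ with
\[
|\lambda_j(U)|\le\Lambda,\qquad |\lambda_j(U)-\lambda_m(U)|\ge\gamma>0\quad(j\ne m).
\]
Choose smooth dual bases $r_j$, $l_j$ of right and left eigenvectors, with $r_i(0)=r$. Let $K\ge2\Lambda+2$, let $\theta\le\frac12$ be small, and put $L=K/\theta$.

We first remove the shock. Take a smooth $\chi$ equal to $1$ on $(-\infty,-\frac12]$ and to $0$ on $[-\frac14,\infty)$, and set
\[
V(x)=\chi(x/L)\,\uU(x),\qquad h=A(V)V' .
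\]
Then $V=\uU$ and $h=H$ for $x\le-L/2$. By \eqref{eq:tail}, $V$ and $h$ lie in every $H^s$, and
\begin{equation}\label{eq:small}
\|V\|_{L^\infty}+\|V'\|_{L^1}\le C/L,\qquad \|h\|_{L^\infty}+\|h'\|_{L^1}\le C/L^2 .
\end{equation}

Let $U$ be the maximal solution of \eqref{eq:cauchy} with $U_0=V+\theta\varphi(\cdot+L)r$, and put $\hat U=U-V$. Since $V$ is a stationary solution of the same equation, $\hat U(t,\cdot)$ is supported in $|x+L|\le\frac12+\Lambda t$. For $t\le1/\theta$ this interval lies in $x<-L/2$. Hence $\uU+\hat U$ solves \eqref{eq:general} for these times, and it suffices to study $U$.

From now on we fix $T<T_*$ with $T\le1/\theta$. In particular $T\le L$.

\subsection{Characteristics}

Write $U_x=\sum_jw_jr_j(U)$, so that $U_t=h-\sum_j\lambda_jw_jr_j$. The derivative of $U$ along the $j$-th family is
\begin{equation}\label{eq:along}
D_jU:=(\partial_t+\lambda_j\partial_x)U=h+\sum_{m\ne j}(\lambda_j-\lambda_m)w_mr_m .
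\end{equation}
Set $s_j=\partial_tw_j+\partial_x(\lambda_jw_j)$. The identity $\partial_tU_x=\partial_xU_t$ becomes
\[
\sum_js_jr_j=h'-\sum_jw_j\,(D_jU\cdot\nabla)r_j .
\]
By \eqref{eq:along}, no square $w_j^2$ appears on the right. Thus
\begin{equation}\label{eq:source}
|s_j|\le C\Big(\sum_{l\ne m}|w_lw_m|+|h|\sum_m|w_m|+|h'|\Big).
\end{equation}

Let $X_j(t,y)$ solve $\partial_tX_j=\lambda_j(U(t,X_j))$ with $X_j(0,y)=y$. Since $U$ is smooth with bounded gradient for $t\le T$, each $X_j(t,\cdot)$ is a diffeomorphism of $\R$, and $\rho_j:=\partial_yX_j>0$.

\subsection{Estimates}

Define
\[
M_j=\int_\R|w_j(0,x)|\,dx+\int_0^T\!\!\int_\R|s_j|\,dx\,dt,\qquad M=\sum_jM_j .
\]
These are finite and continuous in $T$, because $U=V$ for large $|x|$.

\begin{lemma}\label{lem:glimm}
For $j\ne m$, $t\le T$ and $y\in\R$,
\begin{enumerate}
\item[(a)] $\displaystyle\int_\R|w_j(t,x)|\,dx\le M_j$;
\item[(b)] $\displaystyle\int_0^T|w_j(t,X_m(t,y))|\,dt\le M_j/\gamma$;
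\item[(c)] $\displaystyle\int_0^T\!\!\int_\R|w_jw_m|\,dx\,dt\le M_jM_m/\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition of $s_j$ says that $\partial_t\big(w_j(t,X_j)\rho_j\big)=s_j(t,X_j)\rho_j$. Hence
\[
|w_j(t,X_j(t,y))|\,\rho_j(t,y)\le g_j(y):=|w_j(0,y)|+\int_0^T|s_j(t',X_j(t',y))|\,\rho_j(t',y)\,dt',
\]
and $\int g_j\,dy=M_j$. Integrating in $y$ gives (a).

For (b), define $Y(t)$ by $X_m(t,y)=X_j(t,Y(t))$. Differentiation gives $\rho_jY'=\lambda_m-\lambda_j$. So $Y$ is monotone, and $\gamma|w_j|\le g_j(Y)|Y'|$ along the curve. Now integrate in $t$.

For (c), substitute $x=X_m(t,y)$, bound $|w_m|\rho_m$ by $g_m(y)$, and apply (b) for each $y$.
\end{proof}

Insert (a), (c) and \eqref{eq:small} into \eqref{eq:source}. Since $T\le L$,
\[
\int_0^T\!\!\int_\R|s_j|\le C(M^2+M/L+1/L)\le C(M^2+1/L).
\]
Initially $|U_0|\le C\theta$, so $w_j(0,\cdot)=l_j(U_0)V'+\theta\varphi'(\cdot+L)(\delta_{ij}+\cO(\theta))$. Therefore
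\begin{equation}\label{eq:boot}
M_j\le C\big(\delta_{ij}\theta+\theta^2+1/L+M^2\big).
\end{equation}
Summing over $j$ gives $M\le C_1(\theta+M^2)$, with $M\le C_1\theta$ at $T=0$. If $4C_1^2\theta<1$, then $M$ cannot take the value $2C_1\theta$. By continuity in $T$, we conclude that $M\le2C_1\theta$. Returning to (a) and \eqref{eq:boot}, we obtain for $t\le T$
\begin{equation}\label{eq:final}
|U|\le\int_\R|U_x|\,dx\le C\theta,\qquad M_j\le C(\theta^2+1/L)\quad(j\ne i).
\end{equation}

\subsection{Final steps}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Properties (1) and (2) are clear. Integrate \eqref{eq:along} along an $i$-characteristic. By Lemma~\ref{lem:glimm}(b), \eqref{eq:small} and \eqref{eq:final},
\[
U(t,X_i(t,y))=\theta\varphi(y+L)\,r+\cO(\theta^2+1/L).
\]
Since $\nabla\lambda_i(0)\cdot r=1$ and $1/L=\theta/K$, it follows that
\[
\partial_tX_i(t,y)=\lambda_i(0)+\theta\varphi(y+L)+\cO(\theta^2+\theta/K).
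\]
Fix $K$ large, and then take $\theta$ small, so that the error is at most $\theta/8$. As $\varphi(0)=1$ and $\varphi(\frac12)=0$,
\[
0<X_i\big(T,-L+\tfrac12\big)-X_i(T,-L)\le\tfrac12-\tfrac34\theta T .
\]
Thus every $T<T_*$ with $T\le1/\theta$ satisfies $T<2/(3\theta)$. Hence $T_*\le2/(3\theta)$.

By \eqref{eq:final}, $|U|\le C\theta$ on $[0,T_*)$, and so $|\hat U|\le C\theta$. The continuation criterion shows that $W(t)=\max_j\|w_j(t)\|_{L^\infty}$ is unbounded. Moreover $D_jw_j=s_j-w_j\partial_x\lambda_j=\cO(1+W^2)$, so
\[
W(t)\le W(t')+C\int_{t'}^t(1+W^2),\qquad t'\le t<T_* .
\]
If $W$ were bounded along a sequence $t'\to T_*$, this inequality would bound it near $T_*$. Therefore $W(t)\to\infty$. Since $V'$ is bounded, (3) follows.
\end{proof}

\subsection{Application to the ZND model}

\begin{proof}[Proof of Corollary~\ref{cor:znd}]
In the frame of the wave, $\uU$ is a stationary solution of \eqref{eq:general} with
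\[
A(U)=D\cF(U)-\sigma I,\qquad H=\big(0,0,kq\,\phi(\Theta(\uU))\uz\big).
\]
The eigenvalues of $A$ are $-\sigma-c$, $-\sigma$ and $-\sigma+c$, where $c^2=pp_e-p_v$. The first is genuinely nonlinear at $U_-$. It is also negative, so it is outgoing behind the shock. Apply Theorem~\ref{thm:blowup} to this field.

The resulting $\hat U$ is $\cO(\theta)$ and is supported in $x<0$, where $\Theta(\uU)$ exceeds $\Theta_i$ by a fixed amount. Hence $\phi(\Theta(\uU+\hat U))=\phi(\Theta(\uU))$ everywhere, and $(\uU+\hat U,\uz)$ solves \eqref{eq:znd} in this frame.
\end{proof}

The components of $\partial_x\hat U(0,\cdot)$ in the eigenbasis at $U_0$ are $\theta\varphi'(\cdot+L)(\delta_{ij}+\cO(\theta))$. The outgoing one is therefore the largest, which is the maximality asserted in \cite[Corollary~1.5]{BW}.

We end by checking the hypotheses in the usual cases. For an ideal gas, $p=\Gamma e/v$ and $c^2=\Gamma(\Gamma+1)e/v^2>0$. Genuine nonlinearity follows from
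\[
(\partial_v-p\,\partial_e)c^2=-\Gamma(\Gamma+1)(\Gamma+2)e/v^3\ne0 .
\]
Also, $\cF(\uU)-\sigma\uU-(0,0,q\sigma\uz)$ is constant on $x<0$, where $\uz=e^{kx/\sigma}$. If $c(U_-)\ne\sigma$, the inverse function theorem gives exponential convergence of $\uU$ with all its derivatives, and hence \eqref{eq:tail}.

\end{document}
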